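# A short fixed-point proof of global bifurcation from infinity for asymptotically linear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genoud proved that $\Delta u+f(x,u)u=\lambda u$ on $\mathbb R^N$ has global connected sets of positive and negative solutions bifurcating from infinity. We give a short proof under weaker hypotheses. It applies the Schauder–Tychonoff theorem once, on a weak-$*$ compact set of potentials, and uses no degree, inversion or truncation. A separate example shows that the blow-up criterion in the theorem cannot include the lower endpoint of the parameter interval.

## 1. Introduction

Let $N\ge1$. We consider real distributional solutions $(\lambda,u)$ of
$$\Delta u+f(x,u)u=\lambda u\quad\text{in }\mathbb R^N,\qquad u\in H^1(\mathbb R^N)\setminus\{0\}.\tag{1}$$
Function spaces and integrals are over $\mathbb R^N$, and $\|\cdot\|_q$ is the $L^q$ norm. For $V\in L^\infty$ put
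$$Q_V(w)=\int\big(Vw^2-|\nabla w|^2\big),\qquad \Lambda(V)=\sup\{Q_V(w):w\in H^1,\ \|w\|_2=1\}.$$
We assume the following.

- **(H1)** $f$ is continuous on $\mathbb R^N\times\mathbb R$. There is a bounded continuous function $f_\infty$ such that $0\le f(x,s)\le f_\infty(x)$, and $f(x,s)\to f_\infty(x)$ as $|s|\to\infty$ for each $x$.
- **(H2)** With $\lambda_*:=\limsup_{|x|\to\infty}f_\infty(x)$, there are $s_0,\kappa>0$ such that $f(x,s)\le\lambda_*-\kappa$ for all $x$ and all $|s|\le s_0$.
- **(H3)** $\lambda_\infty:=\Lambda(f_\infty)>\lambda_*$.

In particular $\lambda_*>0$.

**Theorem 1.** *Assume* (H1)–(H3) *and let $2\le p<\infty$. There are connected sets $\mathcal S^\pm\subset\mathbb R\times W^{2,p}$ of positive, respectively negative, solutions of* (1) *with these properties.*

(i) *The projection of $\mathcal S^\pm$ onto the $\lambda$-axis is $(\lambda_*,\lambda_\infty)$.*

(ii) *$\mathcal S^\pm$ is bounded away from $\mathbb R\times\{0\}$ in $\mathbb R\times W^{2,p}$.*

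(iii) *If $(\lambda_n,u_n)\in\mathcal S^\pm$ and $\lambda_n\to\lambda>\lambda_*$, then*
$$\lim\|u_n\|_p=\lim\|u_n\|_\infty=\infty\iff\lambda=\lambda_\infty .$$

(iv) *For $(\lambda,u)\in\mathcal S^\pm$ we have $u\in C^1$, and $u(x),\nabla u(x)\to0$ as $|x|\to\infty$.*

### Previous results

Theorem 1 is due to Genoud [4, Theorem 1], for $p\ge2$ with $p>N/2$, under the following hypotheses.

- (f1) $f$ is bounded and continuous, and is $C^1$ in $s$.
- (f2) $f(x,s)\to f_0(x):=f(x,0)$ as $s\to0$, uniformly in $x$.
- (f3) $f(x,s)\to f_\infty(x)$ as $|s|\to\infty$, uniformly in $x$, with $f_\infty$ continuous. Moreover $0<f_0+\delta<\lambda_*<\infty$ for some $\delta>0$.
- (f4) $0\le f\le f_\infty$.
- (f5) $\partial_sf(\cdot,s)$ is bounded for each $s$, and $\{\partial_sf(x,\cdot)\}_x$ is equicontinuous.
- (f6) $\lambda_\infty>\lambda_*$.

These imply (H1)–(H3), with $\kappa=\delta/2$.

Genoud's proof follows Stuart and Zhou [12] and his own work on the half-line [3]. It first makes the Rabinowitz–Toland inversion $u\mapsto u/\|u\|^2$. The inverted nonlinearity is neither compact nor differentiable at $0$, so it is truncated in space. A global bifurcation theorem, based on a degree for compact perturbations of $C^1$ Fredholm maps, is applied to each truncation. One then proves sign preservation along the branches, a priori bounds and exponential decay, removes the truncation, and inverts back. Several of these steps are referred to [3] and [12].

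I know of no other proof of the theorem in this generality. Stuart [11] and Kryszewski and Szulkin [7] obtain bifurcation from infinity at more general eigenvalues, but require the eigenvalue to be far from the essential spectrum compared with a Lipschitz constant of the nonlinearity. For a related one-dimensional problem, [5] obtains a smooth curve under symmetry and monotonicity assumptions.

### What is new

The main contribution is the proof in Sections 2 and 3. We take as unknowns the amplitude $t=\|u\|_2\in[0,\infty]$ and the potential $V=f(\cdot,u)$. They range over a space that is already compact, and the bifurcation point at infinity is an ordinary point of that space. The solution is recovered as $t$ times the ground state of $\Delta+V$, so it is automatically positive.

Beyond textbook facts, the argument needs only two elementary lemmas, both proved below. It also removes the differentiability of $f$, hypothesis (f5), the uniformity in (f3) and the restriction $p>N/2$.

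Our second contribution concerns the wording of (iii). The statement in the arXiv version of [4] does not exclude the limit $\lambda=\lambda_*$. Its proof covers only $\lambda>\lambda_*$, since it rests on [4, Theorem 13(iii)], where this is assumed. We show that the restriction is necessary, and give a criterion that does hold at the endpoint.

**Theorem 2.**

(a) *Assume* (H1)–(H3). *Let $(\lambda_n,u_n)$ be any positive solutions, or any negative solutions, with $\lambda_n>\lambda_*$ and $\lambda_n\to\lambda\ge\lambda_*$. Then $|u_n(0)|\to\infty$ if and only if $\lambda=\lambda_\infty$.*

(b) *For $N=1$ there is an $f$ satisfying* (f1)–(f6) *with the following property. On every connected set of positive, or of negative, solutions satisfying* (i), *both $\|u\|_p$ and $\|u\|_\infty$ tend to infinity as $\lambda\to\lambda_*$.*

Thus Theorem 1 contains every assertion of [4, Theorem 1] except the case $\lambda=\lambda_*$ of (iii), and that case is false. Theorem 2 is not used in the proof of Theorem 1.

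### Sources of the ideas

Freezing a potential, solving the linear eigenvalue problem and applying a fixed point theorem is the classical self-consistent field method; see Wolkowisky [13] and Lions [8, §III.3]. Connected sets of fixed points go back to Leray and Schauder and to Browder [2]. Solan and Solan [9] prove Browder's theorem by turning a separation of the fixed point set into a map without fixed points, and Step 2 below is a variant of that device. Lemma 4 is a known form of Whyburn's lemma [1, Proposition 5], used in [7] to avoid inversion.

## 2. Two lemmas

We use the theorems of Banach–Alaoglu, Rellich, Sobolev and Urysohn, and the following two standard facts.

- *Schauder–Tychonoff theorem.* A continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point.
- For $\mu>0$, the operator $(\mu-\Delta)^{-1}$ is convolution with a strictly positive integrable kernel. It is bounded from $L^q$ to $W^{2,q}$ for $1<q<\infty$ [10, Chapter V, §3].

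Put $M=\|f_\infty\|_\infty$ and
$$\mathcal V=\{V\in L^\infty:0\le V\le f_\infty\ \text{a.e.}\},$$
with the weak-$*$ topology. This set is convex, compact and metrizable. By dominated convergence, a.e. convergence of a sequence in $\mathcal V$ implies weak-$*$ convergence. On $\mathcal V$ we have $0\le\Lambda\le\lambda_\infty\le M$.

We record the usual bootstrap. Suppose that $w\in L^q$, $2\le q<\infty$, solves $\Delta w+Vw=\lambda w$ with $V\in\mathcal V$ and $0\le\lambda\le M$. Then
$$w=(1-\Delta)^{-1}\big[(1-\lambda+V)w\big],\tag{2}$$
so $\|w\|_{W^{2,q}}\le C\|w\|_q$. Alternating this estimate with the Sobolev embedding finitely many times gives $\|w\|_{W^{2,r}}\le C_r\|w\|_q$ for every $r\in[q,\infty)$. Taking $r>N$, we obtain
$$w\in C^1,\qquad w,\nabla w\to0\text{ at infinity},\qquad \|w\|_\infty+\|\nabla w\|_\infty\le C\|w\|_q,\tag{3}$$
where $C$ depends only on $N$, $M$ and $q$.

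**Lemma 3 (ground states).**

(a) *If $V\in\mathcal V$ and $\Lambda(V)>\lambda_*$, the $H^1$ solutions of $\Delta w+Vw=\Lambda(V)w$ are the multiples of one everywhere positive function $\phi_V$ with $\|\phi_V\|_2=1$.*

(b) *The function $\max\{\Lambda,\lambda_*\}$ is continuous on $\mathcal V$. The map $V\mapsto\phi_V$ is continuous from $\{\Lambda>\lambda_*\}$ to $L^2\cap L^\infty$.*

*Proof.* Both parts rest on one claim.

*Claim.* Let $V_n\to V$ in $\mathcal V$, $\|w_n\|_2=1$ and $Q_{V_n}(w_n)\to\mu$, where $\mu>\lambda_*$ and $\mu\ge\Lambda(V)$. Then $\mu=\Lambda(V)$, and a subsequence of $(w_n)$ converges in $L^2$ to a maximizer for $\Lambda(V)$.

The sequence $(w_n)$ is bounded in $H^1$. Along a subsequence we can therefore write $w_n=w+r_n$, with $r_n\to0$ weakly in $H^1$ and strongly in $L^2_{\rm loc}$. Then $\|r_n\|_2^2\to1-\|w\|_2^2$. Splitting $\mathbb R^N$ into a large ball and its complement shows that
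$$\int|w||r_n|\to0,\qquad\int(f_\infty-\lambda_*)^+r_n^2\to0 ;$$
the second limit uses that $(f_\infty-\lambda_*)^+$ vanishes at infinity. Also $\int V_nw^2\to\int Vw^2$. Hence
$$Q_{V_n}(w_n)=Q_V(w)+Q_{V_n}(r_n)+o(1)\le Q_V(w)+\lambda_*\|r_n\|_2^2+o(1),$$
and so
$$\mu\le Q_V(w)+\lambda_*(1-\|w\|_2^2)\le\mu\|w\|_2^2+\lambda_*(1-\|w\|_2^2).$$
Since $\mu>\lambda_*$ and $\|w\|_2\le1$, this forces $\|w\|_2=1$ and $Q_V(w)=\mu$. The claim follows.

(a) The claim, with $V_n=V$ and a maximizing sequence, gives a maximizer. The maximizers are exactly the normalized $H^1$ solutions of the eigenvalue equation, and they are continuous by (3). If $w$ is a maximizer, so is $|w|$. Therefore
$$|w|=(\Lambda(V)-\Delta)^{-1}(V|w|).$$
The function $V|w|$ is bounded and nonnegative, and it is not zero because $w\ne0$. Thus $|w|>0$ everywhere. So no nonzero element of the eigenspace vanishes at the origin, and the eigenspace is one-dimensional.

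(b) Let $V_n\to V$. It suffices to prove convergence along a subsequence of any given subsequence, so assume $\Lambda(V_n)\to\mu$. Since $Q_{V_n}(w)\to Q_V(w)$ for each fixed $w$, we have $\mu\ge\Lambda(V)$.

If $\mu\le\lambda_*$, then $\max\{\Lambda(V_n),\lambda_*\}\to\lambda_*=\max\{\Lambda(V),\lambda_*\}$.

If $\mu>\lambda_*$, apply the claim to $w_n=\phi_{V_n}$. It gives $\mu=\Lambda(V)$ and a subsequence converging in $L^2$ to a nonnegative maximizer, which must be $\phi_V$. By (3) these functions have a common Lipschitz constant, so the convergence is also uniform. ∎

Let $A,B$ be disjoint closed subsets of a compact metric space $K$. Say that a closed set $C$ with $A\cup B\subset C\subset K$ *splits* if it is a disjoint union of two closed sets, one containing $A$ and the other containing $B$.

**Lemma 4.** *If $K$ does not split, there is a connected set $D\subset K\setminus(A\cup B)$ whose closure meets both $A$ and $B$.*

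*Proof.* Consider the closed sets containing $A\cup B$ that do not split. The intersection of a chain of such sets does not split. Otherwise its two parts would have disjoint open neighbourhoods, and by compactness some member of the chain would lie in their union and would split. By Zorn's lemma there is a minimal such set $C$. Put $D=C\setminus(A\cup B)$.

If $\overline D$ missed $A$, then $C=A\sqcup(\overline D\cup B)$ would split. So $\overline D$ meets $A$, and likewise $B$.

Suppose $D=D_1\sqcup D_2$, with each $D_i$ nonempty and open in $D$, hence open in $C$. By minimality, $C\setminus D_i=A_i\sqcup B_i$ with closed sets $A_i\supset A$ and $B_i\supset B$. The two sets $C\setminus D_i$ cover $C$ and overlap only in $A\cup B$. Thus $C=(A_1\cup A_2)\sqcup(B_1\cup B_2)$ splits, a contradiction. ∎

## 3. Proof of Theorem 1

It suffices to construct $\mathcal S^+$. To obtain $\mathcal S^-$, apply the result to $f(x,-s)$ and change the sign of $u$.

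### Step 1. Reformulation on a compact space

Write $f(x,\infty)=f_\infty(x)$ and set
$$X=[0,\infty]\times\mathcal V,\qquad A=\{(t,V)\in X:\Lambda(V)\le\lambda_*\}.$$
The space $X$ is homeomorphic to the compact convex metrizable set $[0,1]\times\mathcal V$, and $A$ is closed by Lemma 3.

The map $(t,V)\mapsto f(\cdot,t\phi_V)$ is continuous from $X\setminus A$ to $\mathcal V$. Indeed, if $(t_n,V_n)\to(t,V)$ in $X\setminus A$, then $\phi_{V_n}(x)\to\phi_V(x)>0$ for every $x$. Hence $f(\cdot,t_n\phi_{V_n})\to f(\cdot,t\phi_V)$ pointwise, also when $t=\infty$. It follows that
$$Z=\{(t,V)\in X\setminus A:\ V=f(\cdot,t\phi_V)\}$$
is closed in $X\setminus A$, so $K=A\cup Z$ is compact.

If $V\le\lambda_*$, then $\Lambda(V)\le\lambda_*$. By (H2), therefore, the point $a=(0,f(\cdot,0))$ lies in $A$, and
$$t\,\|\phi_V\|_\infty>s_0\qquad\text{for }(t,V)\in Z.\tag{4}$$
By (H3), the point $b=(\infty,f_\infty)$ lies in $Z$. It is the only point of $Z$ with $t=\infty$.

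For $(t,V)\in Z\setminus\{b\}$ we thus have $0<t<\infty$, and
$$\pi(t,V):=(\Lambda(V),\,t\phi_V)$$
is a positive solution of (1). The map $\pi$ is continuous into $\mathbb R\times W^{2,p}$. Indeed, if $(t_n,V_n)\to(t,V)$ in $Z\setminus\{b\}$, then $\Lambda(V_n)\to\Lambda(V)$, $t_n\phi_{V_n}\to t\phi_V$ in $L^p$, and $V_n\to V$ boundedly a.e. Convergence in $W^{2,p}$ follows from (2) and dominated convergence.

Finally, let $(t,V)\in Z\setminus\{b\}$. By (3) and (H2), $V\le\lambda_*-\kappa$ outside a ball. Since $f_\infty$ is continuous with upper limit $\lambda_*$ at infinity, $V<f_\infty$ on a set of positive measure. Therefore
$$\Lambda(V)=Q_V(\phi_V)<Q_{f_\infty}(\phi_V)\le\lambda_\infty\qquad\text{on }Z\setminus\{b\}.\tag{5}$$

### Step 2. The set $K$ does not split between $A$ and $\{b\}$

Suppose $K=K_A\sqcup K_b$ with closed sets $K_A\supset A$ and $K_b\ni b$. By Urysohn's lemma there is a continuous $\tau:X\to[0,\infty]$ equal to $\infty$ on a neighbourhood of $K_A$ and to $0$ on $K_b$. For $z=(t,V)\in X$ define
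$$\Phi(z)=\begin{cases}\big(\tau(z),\ f(\cdot,\tau(z)\phi_V)\big),&z\notin A,\\[2pt] b,&z\in A.\end{cases}$$
This map is continuous on the open set $X\setminus A$, and it equals $b$ on a neighbourhood of $A$. So $\Phi:X\to X$ is continuous, and it has a fixed point by the Schauder–Tychonoff theorem.

A fixed point outside $A$ belongs to $Z$, so every fixed point lies in $K$. But $\Phi$ maps all of $K_A$ to $b\in K_b$, and all of $K_b$ to $a\in K_A$. This is a contradiction.

### Step 3. Conclusion

By Lemma 4 there is a connected set $D\subset Z\setminus\{b\}$ whose closure meets $A$ and contains $b$. Put $\mathcal S^+=\pi(D)$. This is a connected set of positive solutions in $\mathbb R\times W^{2,p}$.

(i) The projection of $\mathcal S^+$ is an interval, contained in $(\lambda_*,\lambda_\infty)$ by (5). The continuous function $\max\{\Lambda,\lambda_*\}$ equals $\lambda_*$ on $A$ and $\lambda_\infty$ at $b$. So the interval has infimum $\lambda_*$ and supremum $\lambda_\infty$.

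(ii) By (4) and (3), $s_0<\|u\|_\infty\le C\|u\|_p$ on $\mathcal S^+$.

(iii) Let $(\lambda_n,u_n)=\pi(z_n)$, where $z_n=(t_n,V_n)$ is any sequence in $Z\setminus\{b\}$ with $\lambda_n\to\lambda>\lambda_*$. By Lemma 3, every cluster point $(t,V)$ of $(z_n)$ in the compact set $K$ has $\Lambda(V)=\lambda$, and hence lies in $Z$.

If $\lambda<\lambda_\infty$, then $b$ is not a cluster point, so $t_n=\|u_n\|_2$ is bounded. By (3), $(u_n)$ is bounded in $L^\infty$, and therefore in $L^p$.

If $\lambda=\lambda_\infty$, then $b$ is the only cluster point, by (5). Thus
$$t_n\to\infty,\qquad u_n/t_n\to\phi_{f_\infty}>0\quad\text{in }L^2\cap L^\infty,\tag{6}$$
and both $\|u_n\|_p$ and $\|u_n\|_\infty$ tend to infinity.

(iv) This is contained in (3). ∎

## 4. The endpoint $\lambda_*$: proof of Theorem 2

### Part (a)

As before, it suffices to treat positive solutions. Every positive solution $(\lambda,u)$ with $\lambda>\lambda_*$ lies in $\pi(Z\setminus\{b\})$. To see this, put $V=f(\cdot,u)$. Testing (1) with $u$ gives $\Lambda(V)\ge\lambda>\lambda_*$. Testing with $\phi_V$ gives $(\Lambda(V)-\lambda)\int u\phi_V=0$. So $\lambda=\Lambda(V)$ and $u=\|u\|_2\,\phi_V$.

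If $\lambda_n\to\lambda_\infty$, then (6) applies and gives $u_n(0)\to\infty$.

Conversely, the $u_n$ are positive solutions of linear equations $\Delta u_n=c_nu_n$ with $|c_n|\le M$. Harnack's inequality [6, Theorem 8.20] gives $\sup_{B_R}u_n\le C_R\inf_{B_R}u_n$ on every ball $B_R$, with $C_R$ independent of $n$. If $u_n(0)\to\infty$, then $f(\cdot,u_n)\to f_\infty$ pointwise. Lemma 3 now gives $\lambda_n=\Lambda(f(\cdot,u_n))\to\lambda_\infty$. ∎

### Part (b)

Choose a smooth $\eta:\mathbb R\to[0,1]$ with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$. Let $\varepsilon(x)=\eta(x-100)/\sqrt x$ for $x>100$, and $\varepsilon(x)=0$ otherwise. Define
$$f(x,s)=\eta(|s|-1)+\varepsilon(x)\Big[\eta(x-|s|)+\eta(|s|-e^{2x})\Big].$$

**The hypotheses.** The two terms in the bracket are never both nonzero. Hence $0\le f\le f_\infty:=1+\varepsilon\le 1.1$, and $\lambda_*=1$. For $|s|\le1$ we have $f(x,s)=\varepsilon(x)\le0.1$. The function $f$ is smooth, with $\partial_sf$ and $\partial_s^2f$ bounded.

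For $|s|\ge2$, the difference $f_\infty-f$ is at most $\varepsilon(x)$, and it vanishes when $e^{2x}\le|s|-1$. So it tends to $0$ uniformly in $x$ as $|s|\to\infty$. This proves (f1)–(f5), with $\delta=1/2$.

For (f6), take $0\ne w\in C_c^\infty(1,2)$ and $w_R(x)=w(x/R)$. For large $R$,
$$\int\big(\varepsilon w_R^2-(w_R')^2\big)=c_1R^{1/2}-c_2R^{-1}>0,$$
where $c_1,c_2>0$ do not depend on $R$. Thus $1<\lambda_\infty\le1.1$.

Since $f$ is even in $s$, we need only consider positive solutions. Let $(\lambda,u)$ be one, with $1<\lambda<\lambda_\infty$. Then $u\in C^2$, and $u,u'\to0$ at $\pm\infty$. On $(-\infty,100]$ we have $f\le1<\lambda$, so $u$ is strictly convex and increasing there.

If $u(0)\ge1$, there is $\xi\le0$ with $u(\xi)=1$. On $(-\infty,\xi]$ the equation reads $u''=\lambda u$, so $u'(\xi)=\sqrt\lambda>1$. By convexity,
$$u(0)\ge1\ \Longrightarrow\ u(100)>100.\tag{7}$$

**Claim 1: $u(0)\ne1$.**

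Suppose $u(0)=1$, so that $u'(0)=\sqrt\lambda$. The function $z=u'-\sqrt\lambda\,u$ satisfies $z(0)=0$ and $z'+\sqrt\lambda\,z=-f(x,u)u\le0$. Hence, for $x\ge0$, we have $z\le0$ and $u(x)\le e^{\sqrt\lambda x}\le e^{2x}$.

Let $x_1>0$ be the first point with $u(x_1)=x_1$. On $[0,x_1]$ we have $x\le u(x)\le e^{2x}$, so the bracket in $f(x,u(x))$ vanishes and $u$ is convex. Then $u(x_1)\ge1+x_1$, a contradiction.

**Claim 2: if $u(0)>1$, then $\|u\|_\infty>(\lambda-1)^{-1/2}$.**

Put $m=\|u\|_\infty>1$, and suppose that $(\lambda-1)m^2\le1$. We have $u''\le g(u)$, where $g(s)=(\lambda-\eta(s-1))s\ge0$ for $s\ge0$.

From a point $x$ with $u'(x)\neq0$, move in the direction in which $u$ decreases until $u'$ first vanishes, possibly at infinity. Multiplying $u''\le g(u)$ by $2|u'|$ and integrating over this interval gives
$$u'(x)^2\le2\int_0^m g(s)\,ds\le(\lambda-1)m^2+4\le5.$$
So $|u'|<3$ everywhere.

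By (7) there is a last point $y$ with $u(y)=y-1$, and $y>100$. For $x\in[y+1,y+2]$ we have $y-7\le u(x)\le x-1$. Hence $f(x,u(x))=1+x^{-1/2}$ on this interval, and
$$u''(x)=(\lambda-1)u(x)-\frac{u(x)}{\sqrt x}\le1-\frac{y-7}{\sqrt{y+2}}\le1-\frac{93}{\sqrt{102}}<-8.$$
Thus $u'$ drops by more than $8$ across the interval, contradicting $|u'|<3$.

**Conclusion.** Let $\mathcal S\subset\mathbb R\times W^{2,p}(\mathbb R)$ be any connected set of positive solutions with projection $(1,\lambda_\infty)$. By part (a), it contains a solution with $u(0)>1$. The map $(\lambda,u)\mapsto u(0)$ is continuous on $\mathcal S$ and omits the value $1$ by Claim 1. So $u(0)>1$ throughout $\mathcal S$. Claim 2 and (3) give
$$C\|u\|_p\ge\|u\|_\infty>(\lambda-\lambda_*)^{-1/2}\qquad\text{for all }(\lambda,u)\in\mathcal S .$$
Both norms therefore tend to infinity as $\lambda\to\lambda_*$. ∎
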